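\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{Neighborhood complexity and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neighborhood complexity counts the ways in which the vertices of a graph attach to a given set of vertices.
It is linear in classes of bounded expansion, bounded twin-width, and bounded merge-width, and all these classes are also $\chi$-bounded.
We show that the first property does not imply the second: there are triangle-free graphs of arbitrarily large chromatic number whose vertices have at most $4|A|$ distinct neighborhoods in every non-empty set $A$.
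These graphs can be chosen to have no short odd cycles.
They also have radius-$1$ merge-width at most $4$.
This answers a question of Bonamy and Geniet and shows that the radius $2$ in their $\chi$-boundedness theorem cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Chromatic number}

A class of graphs is \emph{$\chi$-bounded} if there is a function $f$ such that $\chi(G)\leq f(\omega(G))$ for every induced subgraph $G$ of a member of the class, where $\chi$ and $\omega$ denote the chromatic number and the clique number.
All graphs in this paper are finite and simple.
Classes known to be $\chi$-bounded include those of bounded rank-width \cite{DK12} and, more generally, those of bounded twin-width \cite{BGK+21}; see \cite{SS20} for a survey.

Three sources of triangle-free graphs with large chromatic number are relevant here.
Erdős \cite{Erd59} proved that there are graphs whose girth and chromatic number are both arbitrarily large.
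Burling \cite{Bur65} gave a recursive construction in which every proper coloring uses many colors on one of several designated stable sets; see also \cite{PKK+14}.
Finally, the \emph{arc graph} of a digraph $D$ has the arcs of $D$ as vertices, with $uv$ adjacent to $vw$.
Its chromatic number is at least $\log_2\chi(D)$, because the sets of colors on the arcs entering the vertices of $D$ form a proper coloring of $D$ \cite{HE72}.
The arc graphs of transitive tournaments are the \emph{shift graphs}.

\subsection*{Neighborhood complexity}

The \emph{trace} of a vertex $v$ on a set $A\subseteq V(G)$ is the set $N(v)\cap A$.
A class of graphs has \emph{linear neighborhood complexity} if there is a constant $c$ such that every graph $G$ in the class satisfies
\begin{equation}
\label{eq:linear}
\bigl|\{N(v)\cap A\colon v\in V(G)\}\bigr|\leq c|A|\quad\text{for every non-empty }A\subseteq V(G).
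\end{equation}
This inequality passes to induced subgraphs.
Neighborhood complexity is linear in
\begin{itemize}[noitemsep,topsep=3pt]
\item classes of bounded expansion, such as proper minor-closed classes \cite{RSS19},
\item classes of bounded twin-width \cite{BKR+22},
\item classes of bounded merge-width \cite{BG25}.
\end{itemize}
All of these classes are $\chi$-bounded, which raises the question whether \eqref{eq:linear} alone implies $\chi$-boundedness.
It does imply a bound on another coloring parameter, the improper odd chromatic number \cite{DHK+25}.

Graphs of large girth and shift graphs do not answer this question.
In a graph of girth at least $5$ and minimum degree $\delta\geq 2$, vertices with at least two neighbors in $A$ have distinct traces, so a random set $A$ of density $1/\delta$ forces $c=\Omega(\delta)$.
In shift graphs, the number of traces can be quadratic in $|A|$.
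The closest negative result that we know of concerns \emph{almost} linear neighborhood complexity.
Nowhere dense classes have $O_\varepsilon(|A|^{1+\varepsilon})$ traces for every $\varepsilon>0$ \cite{EGK+17}, and the graphs whose girth exceeds their maximum degree form a nowhere dense class that is not $\chi$-bounded.

\subsection*{Merge-width}

Merge-width was introduced by Dreier and Toruńczyk \cite{DT25} as a common generalization of bounded expansion and twin-width.
A \emph{construction sequence} for a graph $G$ maintains a partition of $V(G)$ and a set of \emph{resolved} pairs of vertices.
At the start, all parts are singletons and no pair is resolved.
Each step does one of the following:
\begin{itemize}[noitemsep,topsep=3pt]
\item it merges two parts,
\item it resolves all unresolved pairs between two parts (possibly equal), provided that these pairs are all edges or all non-edges of $G$.
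\end{itemize}
At the end, there is one part and every pair is resolved.
The \emph{radius-$r$ width} of the sequence is the maximum, over all moments and all vertices $v$, of the number of parts that can be reached from $v$ along a path of at most $r$ resolved pairs.
The part containing $v$ is counted.
The \emph{radius-$r$ merge-width} of $G$ is the minimum radius-$r$ width of a construction sequence for $G$.
A class has \emph{bounded merge-width} if its radius-$r$ merge-width is bounded for each fixed $r$.

Bonamy and Geniet \cite{BG25} proved that bounded radius-$2$ merge-width already implies both $\chi$-boundedness and linear neighborhood complexity.
They asked whether bounded radius-$1$ merge-width is enough for $\chi$-boundedness.

\subsection*{Results}

We answer both questions in the negative with a single construction.
To our knowledge, neither has been answered before.
To every graph $D$ with at least one edge, we associate a graph $G(D)$, and we prove the following.
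\begin{enumerate}[label=\textup{\textbf{\Alph*.}},noitemsep,topsep=3pt,leftmargin=*]
\itshape
\item The graph $G(D)$ is triangle-free and has a homomorphism to $D$.
\item The chromatic number of $G(D)$ is at least $\log_2\chi(D)$.
\item The vertices of $G(D)$ have at most $4|A|$ distinct traces on every non-empty set $A$.
\item The radius-$1$ merge-width of $G(D)$ is at most $4$.
\item For all $k\geq 1$ and $g\geq 3$, there is a graph with chromatic number greater than $k$ and no odd cycle of length at most $g$ that satisfies \eqref{eq:linear} with $c=4$ and has radius-$1$ merge-width at most $4$.
For $g=3$, it can be chosen to have at most $2^{2^{O(k^2)}}$ vertices.
\end{enumerate}
By \ref{thm:main}, linear neighborhood complexity and bounded radius-$1$ merge-width do not imply $\chi$-boundedness, even when assumed together.

The construction draws on three known ideas.
As in Burling's graphs, we force more and more colors onto a stable set.
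As in the game graphs of Krawczyk and Walczak \cite{KW17}, all runs of an on-line process are stored in one rooted tree.
As in the bound of Harner and Entringer \cite{HE72} for arc graphs, sets of colors are used as colors on $D$.
Burling's argument takes the union of two stable sets when their color sets differ.
We never take unions: we keep producing stable sets until two of them have the same color set.
Stable sets therefore grow only one vertex at a time, which keeps the number of traces linear.

We do not know whether the constant $4$ in \ref{thm:main} is the least possible for either parameter.

\section{Proofs}

Fix a graph $D$ with $m$ vertices and at least one edge, and let $n=(m+1)^{\lceil\log_2m\rceil}$.
We build a rooted tree $T$ of depth $n$ in which every node carries a \emph{stack}.
A stack is a finite sequence of \emph{piles}, the last of which is the \emph{top} pile.
A pile is a pair $(P,d)$, where $P$ is a possibly empty set of nodes of $T$ and $d\in V(D)$ is the \emph{label} of the pile.

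The root has depth $0$ and carries the empty stack.
A node of depth less than $n$ with stack $(P_1,d_1),\ldots,(P_s,d_s)$ has the following children.
\begin{itemize}[topsep=3pt]
\item For every $d\in V(D)$, it has a \emph{push node} with stack
\[(P_1,d_1),\ldots,(P_s,d_s),(\emptyset,d).\]
\item For every $i$ with $1\leq i<s$ and $d_id_s\in E(D)$, it has a \emph{link node} $x$ with stack
\[(P_1,d_1),\ldots,(P_{i-1},d_{i-1}),(P_i\cup\{x\},d_i).\]
For this node, we put $N^-(x)=P_s$, $P(x)=P_i\cup\{x\}$, and $h(x)=d_i$.
\end{itemize}
The vertices of $G=G(D)$ are the link nodes, and its edges are the pairs $yx$ with $y\in N^-(x)$.
Let $V=V(G)$ and $N^+(y)=\{x\in V\colon y\in N^-(x)\}$.
Thus $N(v)=N^-(v)\cup N^+(v)$ for every $v\in V$.

We write $t\prec u$ when $t$ is a proper ancestor of $u$ in $T$.
The words \emph{least} and \emph{greatest} refer to this order.
A vertex is \emph{alive} at a node $t$ if it belongs to a pile in the stack of $t$.
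The stacks have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=3pt]
\item\label{p:alive} If $y$ is alive at $t$, then $y\preceq t$, and $y$ is alive at every node $u$ with $y\preceq u\preceq t$.
\item\label{p:pile} If $(P,d)$ is a pile in some stack and $y\in P$, then $\{z\in P\colon z\preceq y\}=P(y)$ and $h(y)=d$.
\item\label{p:order} If $x\in V$, $y\in N^-(x)$, and $z\neq x$ is alive at $x$, then $z\prec y\prec x$.
\end{enumerate}
Property \ref{p:alive} holds because the only vertex that can enter the stack when we pass to a child is that child itself.
Property \ref{p:pile} follows by induction on the depth: a vertex added to a pile is greater than all its previous members, and the label does not change.
A vertex is always added to the pile that becomes the top one, so the same induction shows that in every stack, $z\prec y$ whenever $z$ lies in an earlier pile than $y$.
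This gives \ref{p:order}, because in the stack of the parent of $x$, the vertex $y$ lies in the top pile and $z$ lies in an earlier one.

By \ref{p:alive}, every set $N^-(x)$ is a chain of proper ancestors of $x$.
By \ref{p:pile}, we have
\begin{equation}
\label{eq:prefix}
\{z\in N^-(x)\colon z\preceq y\}=P(y)\quad\text{for every }y\in N^-(x).
\end{equation}

\begin{theorem}
\label{thm:hom}
The graph $G(D)$ is triangle-free and has a homomorphism to $D$.
\end{theorem}

\begin{proof}
Let $x$ be a link node, with notation as in its definition.
By \ref{p:pile}, every $y\in N^-(x)$ satisfies $h(y)=d_s$, while $h(x)=d_i$ and $d_id_s\in E(D)$.
Hence $h$ is a homomorphism from $G$ to $D$.
It is constant on $N^-(x)$, so $N^-(x)$ is a stable set.
The vertices of a triangle would form a chain in $T$, and the greatest of them, say $x$, would have the other two in $N^-(x)$, which is impossible.
\end{proof}

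\begin{theorem}
\label{thm:chi}
The chromatic number of $G(D)$ is at least $\log_2\chi(D)$.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is a proper coloring of $G$ with $k$ colors, where $2^k<\chi(D)$.
For $0\leq i\leq k+1$, let
\[\ell_i=(m+1)^i\qquad\text{and}\qquad c_i=1+\sum_{j=0}^{i-1}\binom kj.\]
We have $c_{k+1}=2^k+1\leq\chi(D)$.
Since $2^k<m$, we also have $\ell_{k+1}\leq n$.
Let $|t|$ denote the depth of a node $t$.
Say that $u$ \emph{extends} $t$ if $t\prec u$ and the stack of $t$ is a proper initial segment of the stack of $u$.
This relation is transitive.
We prove the following claim by induction on $i$, for $0\leq i\leq k+1$.
\begin{quote}
\itshape
Let $t$ be a node with $|t|\leq n-\ell_i$, and let $X\subseteq V(D)$ satisfy $\chi(D[X])\geq c_i$.
Then some node $u$ with $|u|\leq|t|+\ell_i$ extends $t$ and has a top pile $(Q,e)$ with $e\in X$ and $|\varphi(Q)|=i$.
\end{quote}
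For $i=k+1$, the claim applied to the root and to $X=V(D)$ gives a set with $k+1$ colors, which is the desired contradiction.

For $i=0$, the set $X$ is non-empty, and we take a push child of $t$ whose new pile has its label in $X$.

Now assume the claim for some $i\leq k$, and let $t$ and $X$ satisfy its hypotheses for $i+1$.
Put $t_0=t$ and $X_0=X$.
For $j=1,2,\ldots$, as long as $\chi(D[X_{j-1}])\geq c_i$, apply the claim for $i$ to $t_{j-1}$ and $X_{j-1}$.
This gives a node $t_j$ that extends $t_{j-1}$ and has a top pile $(Q_j,e_j)$ with $e_j\in X_{j-1}$ and $|\varphi(Q_j)|=i$.
Then put $X_j=X_{j-1}\setminus\{e_j\}$.
Every round removes one vertex from $X$, so the number $r$ of rounds is at most $m$.
The hypothesis on the depth holds in every round, because
\[|t_{j-1}|\leq|t|+(m-1)\ell_i\leq n-\ell_{i+1}+(m-1)\ell_i\leq n-\ell_i.\]
At the end we have $\chi(D[X_r])\leq c_i-1$, and hence
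\[\chi\bigl(D[\{e_1,\ldots,e_r\}]\bigr)\geq c_{i+1}-(c_i-1)=\binom ki+1.\]
The map $e_j\mapsto\varphi(Q_j)$ takes at most $\binom ki$ values, so it is not a proper coloring of this subgraph.
Thus there are indices $a<b$ with $e_ae_b\in E(D)$ and $\varphi(Q_a)=\varphi(Q_b)$.

The stack of $t_b$ has $(Q_b,e_b)$ on top, and it has the stack of $t_a$, which ends with $(Q_a,e_a)$, as a proper initial segment.
Moreover, $|t_b|\leq|t|+m\ell_i<|t|+\ell_{i+1}\leq n$.
Therefore $t_b$ has a link child $x$ such that $N^-(x)=Q_b$ and the stack of $x$ is the stack of $t_a$ with $Q_a$ replaced by $Q_a\cup\{x\}$ in the top pile.
The node $x$ extends $t$ and satisfies $|x|\leq|t|+\ell_{i+1}$.
Since $\varphi$ is proper, $\varphi(x)\notin\varphi(Q_b)=\varphi(Q_a)$.
So the top pile of $x$ has $i+1$ colors, and its label $e_a$ belongs to $X$.
This proves the claim for $i+1$.
\end{proof}

\begin{theorem}
\label{thm:traces}
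The vertices of $G(D)$ have at most $4|A|$ distinct traces on every non-empty set $A$.
\end{theorem}

\begin{proof}
We divide the vertices $v$ with non-empty trace on $A$ into three types.
\begin{enumerate}[label=\arabic*.,topsep=3pt,itemsep=3pt,leftmargin=1.5em]
\item \emph{The set $A$ meets $N^-(v)$ but not $N^+(v)$.}
Let $a$ be the greatest element of $N^-(v)\cap A$.
By \eqref{eq:prefix}, the trace of $v$ is $P(a)\cap A$, which depends only on $a$.
This type gives at most $|A|$ traces.

\item \emph{The set $A$ meets $N^+(v)$ but not $N^-(v)$.}
Any two sets $N^+(y)$ and $N^+(z)$ are disjoint or nested.
Indeed, if both contain $x$, then $y,z\in N^-(x)$, so we can assume that $z\preceq y$.
By \eqref{eq:prefix}, we have $z\in P(y)\subseteq N^-(x')$ for every $x'\in N^+(y)$, and thus $N^+(y)\subseteq N^+(z)$.
The traces of this type therefore form a laminar family of non-empty subsets of $A$.
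Such a family has at most $2|A|-1$ members.

\item \emph{The set $A$ meets both $N^-(v)$ and $N^+(v)$.}
We show that there are at most $|A|$ vertices of this type.
For each of them, choose $b(v)\in N^+(v)\cap A$, and let $a(v)$ be the least element of $A$ with $v\prec a(v)\preceq b(v)$.
The vertex $v$ is alive at the parent of $b(v)$.
By \ref{p:alive}, it is alive at every node $u$ with $v\preceq u\prec a(v)$.

Suppose that $a(v)=a(w)$ for two distinct vertices $v$ and $w$ of this type.
Both are proper ancestors of $a(v)$, so we can assume that $v\prec w\prec a(v)$.
Then $v$ is alive at $w$.
Take any $y\in N^-(w)\cap A$.
By \ref{p:order}, we have $v\prec y\prec w\prec a(v)$, contrary to the choice of $a(v)$.
Hence $v\mapsto a(v)$ is an injection into $A$.
\end{enumerate}
Including the empty trace, there are at most $|A|+(2|A|-1)+|A|+1=4|A|$ traces.
\end{proof}

\begin{theorem}
\label{thm:mw}
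The radius-$1$ merge-width of $G(D)$ is at most $4$.
\end{theorem}

\begin{proof}
Call a set $F\subseteq V$ \emph{closed} if $y\in F$, $x\in V$, and $y\prec x$ imply $x\in F$.
For a closed set $F$, define a partition $\mathcal P_F$ of $V$ as follows.
Every vertex outside $F$ forms a singleton part, and two vertices $x,x'\in F$ lie in the same part if and only if
\[N^-(x)\setminus F=N^-(x')\setminus F.\]
We grow $F$ from $\emptyset$ to $V$, one vertex at a time, keeping it closed.
Along the way, we build a construction sequence in which, at the stage corresponding to $F$, the partition is $\mathcal P_F$ and the resolved pairs are exactly the edges of $G[F]$.
For $F=\emptyset$, this is the required initial state.

Suppose that $F\neq V$.
Let $y$ be a maximal element of $V\setminus F$, and let $F'=F\cup\{y\}$.
Then
\begin{equation}
\label{eq:closed}
w\in F',\ x\in V,\text{ and }w\prec x\quad\text{imply}\quad x\in F.
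\end{equation}
In particular, $F'$ is closed, $N^+(y)\subseteq F$, and $N^-(y)\cap F=\emptyset$.
We first observe that
\begin{equation}
\label{eq:onepart}
\text{for every }w\in F'\text{, the set }N^+(w)\text{ meets at most one part of }\mathcal P_F.
\end{equation}
Indeed, by \eqref{eq:prefix} and \eqref{eq:closed}, every $x\in N^+(w)$ lies in $F$ and satisfies $N^-(x)\setminus F=P(w)\setminus F$.

For $x\in F$, the set $N^-(x)\setminus F$ contains $y$ exactly when $x\in N^+(y)$.
Together with \eqref{eq:onepart}, this shows that $N^+(y)$ is either empty or a whole part of $\mathcal P_F$.
In the latter case, we resolve the pairs between the parts $\{y\}$ and $N^+(y)$, all of which are edges.
In either case, the resolved pairs are now exactly the edges of $G[F']$.
Every part of $\mathcal P_F$ is contained in a part of $\mathcal P_{F'}$, so we then pass to $\mathcal P_{F'}$ by merging parts.
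When $F=V$, there is a single part and all edges are resolved.
One last step resolves the remaining pairs, all of which are non-edges.

Merging does not increase the number of parts reached from a vertex, and there is only one part in the last step.
It therefore suffices to show, for $F$ and $F'$ as above and for every $x\in F'$, that $x$ and its neighbors in $G[F']$ meet at most four parts of $\mathcal P_F$.
The vertex $x$ lies in one part, and $N^+(x)$ meets at most one part by \eqref{eq:onepart}.
It remains to show that the chain $W=N^-(x)\cap F'$ meets at most two parts.

Suppose that $W$ is non-empty, let $w$ be its least element, and let $v\in W\setminus\{w\}$.
By \eqref{eq:prefix}, we have $w\in P(v)$, so $w$ is alive at $v$.
By \ref{p:order}, all members of $N^-(v)$ are proper descendants of $w$, and so is $v$.
Now \eqref{eq:closed} gives $v\in F$ and $N^-(v)\setminus F=\emptyset$.
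Thus all of $W\setminus\{w\}$ lies in one part, and $W$ meets at most two.
\end{proof}

\begin{theorem}
\label{thm:main}
For all $k\geq 1$ and $g\geq 3$, there is a graph with chromatic number greater than $k$ and no odd cycle of length at most $g$ that satisfies \eqref{eq:linear} with $c=4$ and has radius-$1$ merge-width at most $4$.
For $g=3$, it can be chosen to have at most $2^{2^{O(k^2)}}$ vertices.
\end{theorem}

\begin{proof}
By \cite{Erd59}, there is a graph $D$ with girth greater than $g$ and $\chi(D)>2^k$.
Theorem \ref{thm:chi} gives $\chi(G(D))>k$.
The homomorphism from Theorem \ref{thm:hom} maps an odd cycle of $G(D)$ to a closed walk in $D$ of the same length, and every closed walk of odd length contains an odd cycle.
Hence $G(D)$ has no odd cycle of length at most $g$.
The bounds on the number of traces and on the merge-width are Theorems \ref{thm:traces} and \ref{thm:mw}.

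For $g=3$, we can take $D$ to be the complete graph on $m=2^k+1$ vertices, since $G(D)$ is triangle-free by Theorem \ref{thm:hom}.
Then $n=(2^k+2)^{k+1}=2^{O(k^2)}$.
Every stack has at most $n$ piles, so every node of $T$ has at most $m+n$ children.
Consequently, $|V(G(D))|\leq(m+n)^{n+1}=2^{2^{O(k^2)}}$.
\end{proof}

\end{document}
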